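\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\dimH}{\dim_{\mathrm H}}
\newcommand{\dimB}{\overline{\dim}_{\mathrm B}}

\title[The Fractal Weyl Bound and Hausdorff Dimension]{The Fractal Weyl Bound for Open Quantum Maps Fails for Hausdorff Dimension}
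\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count the resonances of open quantum maps with a hyperbolic trapped set. The known upper bound involves the box dimension of the trapped set, whereas the fractal Weyl conjecture of Lu, Sridhar and Zworski is phrased in terms of Hausdorff dimension. We show that the upper bound is false for Hausdorff dimension. Given $\nu,\epsilon>0$ we construct a piecewise affine symplectic horseshoe of Hausdorff dimension less than $\epsilon$ whose quantisation has at least $h^{-\nu}$ eigenvalues outside a fixed disc, along a sequence $h\to0$. Its box dimension is less than $2\nu+\epsilon$, so the known exponent is almost attained.
\end{abstract}
\maketitle

\section{Introduction and Statement of Results}

Let $\kappa$ be a symplectic map defined on a bounded region of $T^*\R^d$, and suppose that its trapped set $K$, the set of points at which all forward and backward iterates are defined, is hyperbolic. Let $M_h$ be an open quantum map, that is, a compactly microlocalised semiclassical Fourier integral operator quantising $\kappa$. The eigenvalues of $M_h$ are its resonances. Our subject is the growth, as $h\to0$, of the number of long-lived resonances,
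\begin{equation}
\NN(r,h):=\#\{\lambda\in\operatorname{Spec}M_h: |\lambda|\geq r\},\qquad r>0,
\end{equation}
where eigenvalues are always counted with algebraic multiplicity. Operators of this kind arise when a scattering problem is reduced to a Poincar\'e section \cite{NSZ1}. We write $\dimH$ for Hausdorff dimension and $\dimB$ for upper box (Minkowski) dimension.

Sj\"ostrand \cite{Sj} discovered that the number of resonances is controlled by the dimension of the trapped set. His estimate was extended and refined by Guillop\'e, Lin and Zworski \cite{GLZ}, Sj\"ostrand and Zworski \cite{SZ} and Datchev and Dyatlov \cite{DD}, among others. The version for maps is proved in \cite{NSZ2}.

\begin{theorem}[Nonnenmacher, Sj\"ostrand, Zworski]\label{NSZ}
Let $M_h$ be an open quantum map with hyperbolic trapped set $K$. Then $\NN(r,h)=O(h^{-\nu})$ for all $r>0$ and all $\nu>\frac12\dimB K$.
\end{theorem}

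Lu, Sridhar and Zworski \cite{LSZ} conjectured a fractal Weyl law for chaotic open systems, with an exponent given by the Hausdorff dimension of the repeller. For maps this law says that $\NN(r,h)$ has order $h^{-\frac12\dimH K}$ when $r$ is small. There is numerical support for it in \cite{NZ}, where it is also proved for a Walsh model of the open baker's map. Nonnenmacher and Rubin \cite{NR} asked which notion of dimension is the correct one, and their computations for $d=1$ favour the Hausdorff dimension over the information dimension. Ebersp\"acher, Main and Wunner \cite{EMW} tested the law, again with Hausdorff dimension, for scattering by four spheres in $\R^3$.

The upper half of the conjectured law implies that
\begin{equation}\label{H bound}
\NN(r,h)=O(h^{-\nu})\quad\text{for all }r>0\text{ and all }\nu>\tfrac12\dimH K.
\end{equation}
For a horseshoe with $d=1$ the two dimensions agree, and (\ref{H bound}) follows from Theorem \ref{NSZ}. When $d\geq2$ the expansion need not be conformal and the dimensions can differ, as they do for the carpets of Bedford \cite{Be} and McMullen \cite{McM}. To our knowledge (\ref{H bound}) has been neither proved nor disproved in this setting. The later results that we know of all limit the number of resonances. Dyatlov and Jin \cite{DJ}, Li \cite{Li} and Cunningham \cite{Cu} sharpen the upper bound for baker's maps with $d=1$. Bony, Fujii\'e, Ramond and Zerzeri \cite{BFRZ} construct operators, with fixed points in the trapped set, which have far fewer resonances than the dimension suggests.

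We shall show that there can be far more resonances than (\ref{H bound}) allows. This parallels the history of Berry's conjecture on fractal drums, where Brossard and Carmona \cite{BC} showed that Hausdorff dimension gives the wrong exponent. Our examples belong to the following class. Put $Q:=[-1,1]^d$.

\begin{defn}[Affine open baker's maps]\label{baker}
Let $\A$ be a finite alphabet. For each $a\in\A$ take an invertible $d\times d$ matrix $A_a$ with $\|A_a\|<1$ and vectors $x_a,\xi_a\in\R^d$, and put
\[
f_a(x):=A_ax+x_a,\qquad g_a(\eta):=A_a^{T}\eta+\xi_a .
\]
Suppose that the sets $f_a(Q)$ are pairwise disjoint subsets of $\frac34Q$, and that the same is true of the sets $g_a(Q)$. The associated affine open baker's map is
\[
\kappa(f_a(x),\eta):=(x,g_a(\eta)),\qquad x,\eta\in Q,\ a\in\A .
\]
\end{defn}

The map $\kappa$ is symplectic. Its trapped set is $K=K_x\times K_\xi$, where $K_x$ and $K_\xi$ are the attractors of $(f_a)$ and $(g_a)$. This set is hyperbolic, and $\kappa|_K$ is conjugate to the full shift on $\A$.

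Fix a smooth function $\chi:\R^d\to[0,1]$, supported in the interior of $Q$ and equal to $1$ on $\frac78Q$. Given constants $\omega_a$ of modulus one, we quantise $\kappa$ on $L^2(\R^d)$ by
\begin{equation}\label{quantisation}
\begin{gathered}
M_h:=\sum_{a\in\A}\omega_a|\det A_a|^{1/2}\,\chi(x)\,T_a\,\chi(hD),\\
T_au(x):=e^{i\langle\xi_a,x\rangle/h}u(f_a(x)).
\end{gathered}
\end{equation}
Here $|\det A_a|^{1/2}T_a$ is the unitary quantisation of the branch $a$. Thus $M_h$ is a trace class operator to which Theorem \ref{NSZ} applies, and its symbol has modulus one near $K$.

\begin{theorem}\label{main}
For all $\nu,\epsilon>0$ there is an affine open baker's map with
\[
\dimH K<\epsilon\qquad\text{and}\qquad\dimB K<2\nu+\epsilon,
\]
together with phases $\omega_a$ and a number $r>0$, all independent of $h$, such that $\NN(r,h)\geq h^{-\nu}$ for a sequence of values of $h$ tending to zero. In particular (\ref{H bound}) is false.
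\end{theorem}

We deduce this from a quantitative statement. All of our phases will be $\pm1$ except for one, which we call $\theta$. We write $M_h(\theta)$ and $\NN_\theta(r,h)$ to display the dependence on $\theta$, and $\mathrm{Leb}$ for normalised length on the unit circle.

\begin{theorem}\label{quantitative}
For all $\nu,\epsilon>0$ there is an affine open baker's map with $\dimH K<\epsilon$ and $\dimB K<2\nu+\epsilon$, a geometric sequence $h_n\to0$ and a constant $C$ such that, for all large $n$ and all $r\in(0,1)$,
\begin{equation}\label{measure bound}
\mathrm{Leb}\{\theta:\NN_\theta(r,h_n)<h_n^{-\nu}\}\leq\frac{C}{\log(1/r)} .
\end{equation}
\end{theorem}

By Fatou's lemma the same bound holds for the set of $\theta$ which are exceptional for all large $n$. Letting $r\to0$, we obtain Theorem \ref{main} for almost every $\theta$.

On a self-affine sponge, the excess of box dimension over Hausdorff dimension comes from words made of several long stretches with different statistics \cite{McM}, \cite{KP}. Reeve \cite{Re} used non-invariant measures built from such stretches to compute packing dimensions, and Das and Simmons \cite{DS} used time-dependent statistics to exceed the dimension of every invariant measure. The words which carry our eigenvalues are of this kind, with stretches of length proportional to $\log(1/h)$. The new difficulty is that an eigenfunction must reproduce itself, while $M_h$ does not know how long a stretch should be. We arrange for the stretches to recur cyclically, and we select their length by destructive interference in one coordinate.

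Two further ingredients are borrowed. The unitary matrices of Lemma \ref{Fourier}(i) come from spectral pairs of digit sets, as in Jorgensen and Pedersen \cite{JP} and the special alphabets of \cite{DJ}. The use of subharmonicity to pass from one complex parameter to typical ones follows Christiansen \cite{Ch}.

The map is constructed in Section 2. Section 3 contains the lower bound for the number of resonances and Section 4 the upper bounds for the dimensions. In Section 5 we give a numerical example and discuss what remains open.

\section{The Construction}

Fix $\nu>0$ and an integer $p\geq5$. Put
\begin{gather*}
b:=3^{p^2},\qquad q:=\lceil\nu p^2\rceil+1,\qquad \ell:=q^2,\qquad L:=\ell+q-1,\\
d:=q+2p+2,\qquad c:=q+p+1,\qquad m:=20d^2,
\end{gather*}
and choose an integer $F$ with
\begin{equation}\label{F}
F\geq4L(m+1),\qquad F\geq(d\ell)^{2d+1}.
\end{equation}
Since $(q-1)L=q^3-2q+1\leq q\ell$, we have
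\begin{equation}\label{exponent}
b^{\nu L}\leq3^{q\ell}.
\end{equation}

Index the standard basis $\be_j$ of $\R^d$ by $j\in\Z/d\Z$. Give each coordinate a rate
\[
\rho_j:=\begin{cases}
\ell& j=0\text{ or }j=q,\\
1&1\leq j\leq q-1,\\
L&j=c,\\
F&q+1\leq j\leq q+p\ \text{ or }\ d-p\leq j\leq d-1.
\end{cases}
\]
The coordinates in the last line are called \emph{fast}. Define matrices $\Delta$ and $\Pi$ by $\Delta\be_j:=b^{-\rho_j}\be_j$ and $\Pi\be_j:=\be_{j+1}$.

The alphabet $\A$ consists of the \emph{ordinary letters} $a=(w,\sigma)\in\{0,1,2\}^\ell\times\{0,1\}$ and one further letter $*$, the \emph{switch}. For an ordinary letter we put $A_a:=\Delta$, $\omega_a:=(-1)^\sigma$ and
\begin{equation}\label{ordinary}
x_a:=\frac14\sum_{i=1}^\ell w_ib^{1-i}\,\be_q+\frac\sigma4\,\be_c,\qquad
\xi_a:=\frac14\sum_{i=1}^\ell w_ib^{i-\ell}\,\be_0+\frac\sigma4\,\be_{q+1}.
\end{equation}
For the switch we put $A_*^T:=b^{-1}\Pi$, $\omega_*:=\theta$ and
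\begin{equation}\label{switch}
x_*:=\frac14\,\be_{q+2},\qquad\xi_*:=\frac12\,\be_{q+1}+\mu\,\be_c,\qquad\mu:=\frac38\,b^{1-q-L(m+1)} .
\end{equation}

The following picture may help. A run of ordinary letters writes a string of digits into the momentum coordinate $0$. Each switch moves the string on by one coordinate, and in the coordinates $1,\dots,q-1$ it is hardly contracted. When it reaches the coordinate $q$ it is read by another run, which at the same time writes a new string. In this way $q$ strings are stored at all times. The coordinate $c$ is a clock, started by the term $\mu\be_c$. The fast coordinates store nothing. They produce the long strings of zeros which make $\dimH K$ small.

\begin{lemma}
These data define an affine open baker's map.
\end{lemma}
\begin{proof}
Clearly all the images of $Q$ lie in $\frac34Q$. The three intervals $\frac i4+[-\frac1b,\frac1b]$, $i=0,1,2$, are disjoint subsets of $[-1,1]$. Hence the sets $f_a(Q)$ for two ordinary letters are separated in the coordinate $q$ if the letters differ in $w$, and in the coordinate $c$ if they differ in $\sigma$. The coordinate $q+2$ separates them from $f_*(Q)$. For the sets $g_a(Q)$, the coordinate $0$ distinguishes the values of $w$, and the coordinate $q+1$ distinguishes $\sigma=0$, $\sigma=1$ and the switch.
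\end{proof}

For $n\geq1$ put
\[
N_n:=\frac{16}3\,b^{Ln+q-1},\qquad h_n:=\frac1{2\pi N_n}.
\]

\begin{theorem}\label{explicit}
The map constructed above satisfies (\ref{measure bound}) for some $C$, all large $n$ and all $r\in(0,1)$. Moreover,
\begin{equation}\label{dimension bounds}
\dimH K\leq\frac{2\big((d/p+3)\log d+3\big)}{p^2\log3},\qquad
\dimB K\leq\frac{2(d\log3+\log d+1)}{p^2\log3}.
\end{equation}
\end{theorem}

As $p\to\infty$ with $\nu$ fixed we have $d=\nu p^2+O(p)$, so the two bounds in (\ref{dimension bounds}) tend to $0$ and $2\nu$. Theorem \ref{explicit} therefore implies Theorems \ref{main} and \ref{quantitative}.

\section{Proof of the Lower Bound}

Throughout this section $n$ is large, $N=N_n$, $h=h_n$ and $e(y):=e^{2\pi iy}$. Constants may depend on the data of Section 2 and on $\chi$, but on nothing else. Error terms for operators refer to the operator norm. Write
\[
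M_h(\theta)=\alpha(P+\theta\beta S),\qquad
P:=\sum_{a\neq*}\omega_a\,\chi T_a\chi(hD),\qquad S:=\chi T_*\chi(hD),
\]
where $\alpha:=(\det\Delta)^{1/2}$ and $\beta:=b^{-d/2}/\alpha$. This defines $M_h(\theta)$ for all $\theta\in\C$. Put
\[
R:=b^{L(m+1/2)},\qquad k_n:=3^{q\ell n}.
\]
Most of the work goes into the following statement about the operator which describes the evolution from one switch to the next.

\begin{prop}\label{return}
For all large $n$ and all $z$ with $|z|=R$, the operator $1-zP$ is invertible and $S(1-zP)^{-1}$ has at least $k_n$ eigenvalues of modulus greater than $R^n$.
\end{prop}

We shall compare this operator with a finite matrix. Neither is normal, so we keep track of resolvents. Say that a compact operator $A$ on a Banach space has \emph{type} $(k,\Gamma)$ if $\|(\lambda-A)^{-1}\|\leq\Gamma$ for all $|\lambda|=1$ and $A$ has exactly $k$ eigenvalues outside the unit circle.

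\begin{lemma}\label{type}
\begin{enumerate}
\item[(i)] If $A$ has type $(k,\Gamma)$ and $E$ is compact with $\|E\|\leq1/(2\Gamma)$, then $A+E$ has type $(k,2\Gamma)$.
\item[(ii)] If $A$ and $B$ have finite rank and $BA$ has type $(k,\Gamma)$, then $AB$ has type $(k,1+\|A\|\|B\|\Gamma)$.
\item[(iii)] If $A$ has type $(k,\Gamma)$, then $A^d$ has type $(k,\Gamma^d)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), a Neumann series bounds the resolvent of $A+sE$ on the unit circle for $0\leq s\leq1$. The Riesz projection for the exterior of the circle is then continuous in $s$, so its rank is constant. For (ii), the operators $AB$ and $BA$ have the same non-zero eigenvalues with the same multiplicities, and $(\lambda-AB)^{-1}=\lambda^{-1}(1+A(\lambda-BA)^{-1}B)$. For (iii), use the spectral mapping theorem and $A^d-\lambda=\prod_{\zeta^d=\lambda}(A-\zeta)$.
\end{proof}

\subsection*{A finite model}
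For $\tau\in\Z$, $w\in\{0,1,2\}^s$ and $w'\in\{0,1,2\}^{s'}$ define
\[
\F_\tau(w,w'):=e\Big(\frac13\sum_{i=1}^s\sum_{j=1}^{s'}w_iw'_j\,b^{\,i-j+\tau}\Big),
\]
and let $\F_\tau^{s,s'}$ be the $3^s\times3^{s'}$ matrix with these entries.

\begin{lemma}\label{Fourier}
\begin{enumerate}
\item[(i)] The matrix $3^{-s/2}\F_0^{s,s}$ is unitary.
\item[(ii)] $\|\F_\tau^{s,s'}\|\leq3^{(\max\{s,s'\}+|\tau|)/2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The inner product of the rows $w$ and $\tilde w$ of $\F_0^{s,s}$ is
\[
\prod_{j=1}^s\ \sum_{y=0}^2e\Big(\frac y3\sum_i(w_i-\tilde w_i)b^{i-j}\Big).
\]
If $j$ is the first index with $w_j\neq\tilde w_j$, then the sum over $i$ is an integer not divisible by $3$, and the $j$th factor vanishes. This proves (i).

For (ii), pair $w_i$ with $w'_{i+\tau}$ whenever both exist. There are $s_0\geq\min\{s,s'\}-|\tau|$ pairs, with consecutive indices. Fixing the unpaired digits divides the matrix into a $3^{s-s_0}\times3^{s'-s_0}$ array of submatrices. Since the phase is bilinear, each submatrix is $\F_0^{s_0,s_0}$ multiplied on both sides by diagonal unitary matrices, and so has norm $3^{s_0/2}$. Hence the whole matrix has norm at most $3^{(s+s'-2s_0)/2}3^{s_0/2}$, which gives (ii).
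\end{proof}

Fix $z$ with $|z|=R$, and define
\[
\gamma_t:=z^t\prod_{s=1}^t\Big(1-e\big(\tfrac12b^{L(n-m-s)}\big)\Big),\qquad\Lambda:=\tfrac12\,3^{\ell n/2}\gamma_n .
\]
The product in $\gamma_t$ will be the amplitude which the clock gives to a run of length $t$.

\begin{lemma}\label{clock}
We have $|\Lambda|\geq R^n$, and $|\gamma_t/\gamma_n|\leq(\pi b^{-L/2})^{|t-n|}$ for all $t\geq0$.
\end{lemma}
\begin{proof}
Since $b$ is odd, $|\gamma_t/\gamma_{t-1}|=2R\sin(\frac\pi2b^{-Lj})$ with $j=\max\{t-n+m,0\}$. This is at least $2b^{L/2}$ for $t\leq n$ and at most $\pi b^{-L/2}$ for $t>n$, which proves the second claim. It also shows that $|\gamma_n|$ is a positive constant times $(2R)^n$, which proves the first.
\end{proof}

Put $n_1:=\lceil(1+4L/F)n\rceil\leq2n$ and $I:=\{t\in\Z:n/2\leq t<n_1\}$. For $\bt=(t_1,\dots,t_q)\in I^q$ let $\HH_\bt$ be the Hilbert space with orthonormal basis $\delta_{(w^1,\dots,w^q)}$, where $w^j\in\{0,1,2\}^{\ell t_j}$, and put
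\[
\tau(\bt):=Ln-\ell t_1-t_2-\dots-t_q,\qquad\varpi(\bt):=\prod_{j=1}^q3^{(\ell+4j)|t_j-n|}.
\]
Give $\HH:=\bigoplus_{\bt\in I^q}\HH_\bt$ the norm $\|u\|:=\sum_\bt\varpi(\bt)\|u_\bt\|_{\HH_\bt}$. Define $J:\HH\to\HH$ on the basis of $\HH_\bt$ by
\begin{equation}\label{J}
J\delta_{(w^1,\dots,w^q)}:=\sum_{t\in I}\frac{\gamma_t}\Lambda\sum_{w\in\{0,1,2\}^{\ell t}}\F_{\tau(\bt)}(w^1,w)\,\delta_{(w^2,\dots,w^q,w)} .
\end{equation}

\begin{lemma}\label{model}
The operator $J$ has type $(k_n,2)$.
\end{lemma}
\begin{proof}
Let $J_{\bt,t}$ be the component of $J$ which maps $\HH_\bt$ to $\HH_{(t_2,\dots,t_q,t)}$. Put $y_j:=|t_j-n|$, $y:=|t-n|$ and $y':=y_2+\dots+y_q$. Then $|\tau(\bt)|\leq\ell y_1+y'$ and $\max\{t_1,t\}\leq n+y_1+y$. By Lemmas \ref{Fourier} and \ref{clock}, the norm of $J_{\bt,t}$ between the two Hilbert spaces is at most
\[
2(\pi b^{-L/2})^y\,3^{\ell y+\ell y_1+y'}.
\]
Passing to the norm of $\HH$ multiplies this by
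\[
\varpi(t_2,\dots,t_q,t)/\varpi(\bt)=3^{(\ell+4q)y-(\ell+4)y_1-4y'}.
\]
Since $p\geq5$ and $2\ell+4q\leq6L$, we have $\pi b^{-L/2}3^{2\ell+4q}\leq3^{2-6L}\leq1/27$. Thus, in the norm of $\HH$,
\begin{equation}\label{component}
\|J_{\bt,t}\|\leq2\cdot27^{-(y+y_1+y')}.
\end{equation}

Let $J_0$ be the single component with $t_1=\dots=t_q=t=n$, extended by zero. By Lemma \ref{Fourier}(i) it is twice a unitary operator on $\HH_{(n,\dots,n)}$, a space of dimension $k_n$. So $J_0$ has type $(k_n,1)$. The norm of $J-J_0$ is at most the maximum over $\bt$ of the sum of $\|J_{\bt,t}\|$ over $t$, with $J_0$ omitted. By (\ref{component}) this is at most $\max\{\frac2{13},\frac2{27}\cdot\frac{14}{13}\}<\frac12$. Now apply Lemma \ref{type}(i).
\end{proof}

\subsection*{Reduction to the model}
For a word $\ba=a_1\cdots a_t$ put $T_\ba:=T_{a_t}\cdots T_{a_1}$ and $g_\ba:=g_{a_t}\circ\dots\circ g_{a_1}$. The plane waves $E_\eta(x):=e(N\langle\eta,x\rangle)$ satisfy $T_aE_\eta=e(N\langle\eta,x_a\rangle)E_{g_a(\eta)}$. By induction $T_\ba E_\eta(x)=e(N\phi_\ba(x,\eta))$, where
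\begin{equation}\label{phase}
\phi_\ba(x,\eta):=\sum_{0\leq i<j\leq t+1}\big\langle A^T_{a_{j-1}}\cdots A^T_{a_{i+1}}\xi_{a_i},\,x_{a_j}\big\rangle
\end{equation}
with the conventions $\xi_{a_0}:=\eta$ and $x_{a_{t+1}}:=x$. Let $\hat u(\zeta):=\int e(-\langle\zeta,x\rangle)u(x)\,dx$, and for a bounded function $G$ on $Q\times Q$ put
\[
\Op(G)u(x):=N^d\int\chi(x)G(x,\eta)\chi(\eta)\hat u(N\eta)\,d\eta .
\]
Then $\chi T_\ba\chi(hD)=\Op(e(N\phi_\ba))$. By the Cauchy--Schwarz inequality and Plancherel's theorem,
\begin{equation}\label{Op}
\|\Op(G)\|\leq2^dN^{d/2}\sup|G| .
\end{equation}

\begin{lemma}\label{compose}
Uniformly over words $\ba=a_1\cdots a_t$ with $1\leq t\leq2dn$,
\[
\big(\chi T_{a_t}\chi(hD)\big)\cdots\big(\chi T_{a_1}\chi(hD)\big)=\chi T_\ba\chi(hD)+O(h^\infty).
\]
\end{lemma}
\begin{proof}
Take a smooth $\psi$ supported in the interior of $\frac78Q$ and equal to $1$ on $\frac34Q$. Since $g_\ba(Q)\subseteq\frac34Q$, we have $T_\ba\chi(hD)=\psi(hD)T_\ba\chi(hD)$. The rapid decay of $\hat\chi$ gives $(1-\chi(hD))\chi\psi(hD)=O(h^\infty)$. Also $\chi T_a\chi=\chi T_a$, because $f_a(Q)\subseteq\frac34Q$. Hence
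\[
\chi T_a\chi(hD)\,\chi T_\ba\chi(hD)=\chi T_aT_\ba\chi(hD)+O(C^th^\infty).
\]
The lemma follows by induction, since $C^{2dn}$ is bounded by a fixed power of $1/h$.
\end{proof}

The number of such words, and the coefficients that we attach to them below, are also bounded by fixed powers of $1/h$. These errors therefore remain $O(h^\infty)$ after summation.

\begin{lemma}\label{long}
We have $P^{n_1}=O(h^\infty)$. Hence $1-zP$ is invertible, and its inverse is $\sum_{t<n_1}z^tP^t+O(h^\infty)$.
\end{lemma}
\begin{proof}
By Lemma \ref{compose}, $P^{n_1}=\Op(G)+O(h^\infty)$, where $G$ is the sum of the functions $(-1)^{\sigma_1+\dots+\sigma_{n_1}}e(N\phi_\ba)$ over all words $\ba$ of $n_1$ ordinary letters. For such a word the terms of (\ref{phase}) with $1\leq i<j\leq n_1$ vanish, by (\ref{ordinary}). So $N\phi_\ba$ depends on the $\sigma_s$ only through $\sum_s\sigma_sy_s$, where
\[
y_s:=\frac N4\Big(b^{-L(s-1)}\langle\eta,\be_c\rangle+b^{-F(n_1-s)}\langle x,\be_{q+1}\rangle\Big).
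\]
It follows that $|G|\leq3^{\ell n_1}\prod_{s\leq n_1}|1-e(y_s)|$. For $(1+L/F)n\leq s\leq(1+2L/F)n$ we have $|y_s|\leq Cb^{-L^2n/F}+Cb^{-Ln}$ on $Q\times Q$. Thus a positive proportion of the factors are exponentially small in $n$, and the others are at most $2$. Hence $\sup|G|\leq C^ne^{-n^2/C}=O(h^\infty)$, and (\ref{Op}) gives the first claim. The second follows from $(1-zP)\sum_{t<n_1}z^tP^t=1-z^{n_1}P^{n_1}$.
\end{proof}

A \emph{block} of \emph{length} $t$, where $0\leq t<n_1$, is a word consisting of $t$ ordinary letters followed by a switch. Its \emph{content} is the string in $\{0,1,2\}^{\ell t}$ formed by concatenating the first components of its ordinary letters. If their second components are $\sigma_1,\dots,\sigma_t$, its \emph{weight} is $\Lambda^{-1}z^t(-1)^{\sigma_1+\dots+\sigma_t}$. Let $\G$ be the set of blocks with length in $I$. We regard each $\ba\in\G^d$ as a word, write $\wt(\ba)$ for the product of the weights of its $d$ blocks, and put $\eta_\ba:=g_\ba(0)\in\frac34Q$.

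We record some crude bounds. There are at most $(2\cdot3^\ell)^{2n}\leq N$ blocks. By Lemma \ref{clock}, a block of length $t$ has weight of modulus at most $R^{t-n}$. By (\ref{F}) this is always at most $N$, and it is $O(N^{-m/2})$ if $t<n/2$. During a block from $\G$, each fast coordinate is contracted by a factor of at most
\begin{equation}\label{fast}
b^{-Fn/2}=O(N^{-2m-2}).
\end{equation}

Put $Z:=\Lambda^{-1}S(1-zP)^{-1}$. Give $\C^{\G^d}$ the Euclidean norm, and define maps $\Phi:\C^{\G^d}\to L^2$ and $\Psi:L^2\to\C^{\G^d}$ by
\[
\Phi\delta_\ba:=\chi E_{\eta_\ba},\qquad(\Psi u)_\ba:=\wt(\ba)\,\big(T_\ba\chi(hD)u\big)(0).
\]
Each $T_\ba$ preserves the supremum norm and $\|\chi(hD)u\|_\infty\leq CN^{d/2}\|u\|_2$, so
\begin{equation}\label{PhiPsi}
\|\Phi\|\leq CN^{d/2},\qquad\|\Psi\|\leq CN^{2d}.
\end{equation}

\begin{lemma}\label{first factorisation}
$Z^d=\Phi\Psi+O(N^{-8d})$.
\end{lemma}
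\begin{proof}
By Lemmas \ref{compose} and \ref{long}, $Z$ is, up to $O(h^\infty)$, the weighted sum of $\chi T_\ba\chi(hD)$ over all blocks $\ba$. By (\ref{Op}), the blocks in $\G$ contribute $O(N^{d/2+2})$ and the others contribute $O(N^{d/2+1-m/2})$. Take the $d$th power and use Lemma \ref{compose} again. Since $d(d/2+2)-m/2\leq-8d$, we obtain
\[
Z^d=\sum_{\ba\in\G^d}\wt(\ba)\Op(e(N\phi_\ba))+O(N^{-8d}).
\]
Now $\phi_\ba(x,\eta)=\phi_\ba(0,\eta)+\langle g_\ba(\eta),x\rangle$. In the course of $d$ blocks, each coordinate of $\eta$ spends a whole block in a fast coordinate. So $g_\ba(\eta)=\eta_\ba+O(N^{-2m-2})$ on $Q$, by (\ref{fast}). Replacing $g_\ba(\eta)$ with $\eta_\ba$ turns the sum into $\Phi\Psi$. By (\ref{Op}) the error is $O(N^{2d+d/2-2m-1})=O(N^{-8d})$.
\end{proof}

Given $\ba,\ba'\in\G^d$, number the blocks of the word $\ba\ba'$ from $1$ to $2d$. Let block $v$ have length $t_v$, content $w^v$ and second components $\sigma^v_1,\dots,\sigma^v_{t_v}$. Define
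\[
\Theta(\ba',\ba):=\prod_{v=d+1}^{2d}\F_{\tau(t_{v-q},\dots,t_{v-1})}(w^{v-q},w^v)\;e\Big(\frac12\sum_{s=1}^{t_v}\sigma^v_s\,b^{L(n-m-s)}\Big).
\]

\begin{lemma}\label{entries}
The entry of $\Psi\Phi$ in row $\ba'$ and column $\ba$ is
\[
\wt(\ba')\,\Theta(\ba',\ba)+O(N^{d-2m}).
\]
\end{lemma}
\begin{proof}
For $\eta\in\frac34Q$ we have $\chi(hD)(\chi E_\eta)=\chi E_\eta+O(h^\infty)$ in the supremum norm. The value $(T_{\ba'}u)(0)$ depends only on the value of $u$ at one point of $\frac34Q$, where $\chi=1$. So the entry is $\wt(\ba')e(N\phi_{\ba'}(0,\eta_\ba))+O(h^\infty)$.

The number $\phi_{\ba'}(0,\eta_\ba)$ is the sum of those terms of (\ref{phase}), for the word $\ba\ba'$, in which $i\geq1$ and $a_j$ is a letter of $\ba'$. Split each $\xi_{a_i}$ into its coordinate components and follow them. A component is contracted by each ordinary letter and moves to the next coordinate at each switch. It contributes to the sum only when it meets an ordinary letter while in the coordinate $q$ or $c$, or a switch while in the coordinate $q+2$. There are three kinds of component.

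\emph{Components created in the coordinate $0$.} Just before the switch which ends block $v-q$, those created in that block add up to $\frac14\sum_iw_i^{v-q}b^{i-\ell t_{v-q}}\be_0$. They reach the coordinate $q$ at the start of block $v$, having been multiplied by $b^{-q-t_{v-q+1}-\dots-t_{v-1}}$. The ordinary letters of block $v$ pair them with $\frac14\sum_jw_j^vb^{1-j}$. Since $N/16=\frac13b^{Ln+q-1}$, the contribution to $N\phi_{\ba'}(0,\eta_\ba)$ is
\[
\frac13\sum_{i,j}w_i^{v-q}w_j^v\,b^{\,i-j+\tau(t_{v-q},\dots,t_{v-1})}.
\]
Before contributing again, they spend a whole block in the fast coordinate $q+1$.

\emph{Components created in the coordinate $c$.} The switch which ends block $v-1$ creates $\mu\be_c$. Its pairing with the $s$th letter of block $v$ contributes
\[
\tfrac14N\mu\,b^{-L(s-1)}\sigma_s^v=\tfrac12\,\sigma_s^v\,b^{L(n-m-s)}.
\]
Before contributing again, it spends a whole block in the fast coordinate $c+1$.

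\emph{Components created in the coordinate $q+1$.} These contribute nothing until they have been contracted by all the ordinary letters of a block in the fast coordinate $q+2$.

The displayed contributions give $\Theta(\ba',\ba)$. By (\ref{fast}), all the others add up to $O(n^2N\cdot N^{-2m-2})=O(N^{-2m})$. Since $|\wt(\ba')|\leq N^d$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{return}]
Define $Y_2:\C^{\G^d}\to\HH$ by sending $\delta_\ba$ to the basis vector indexed by the contents of the last $q$ blocks of $\ba$. The number $\Theta(\ba',\ba)$ depends on $\ba$ only through these contents. So there is a map $Y_1:\HH\to\C^{\G^d}$, with entries of modulus at most $N^d$, such that $Y_1Y_2$ has entries $\wt(\ba')\Theta(\ba',\ba)$. By Lemma \ref{entries},
\begin{equation}\label{second factorisation}
\Psi\Phi=Y_1Y_2+O(N^{2d-2m})=Y_1Y_2+O(N^{-8d}).
\end{equation}
In the product $Y_2Y_1$ we sum over all the $\sigma_s^v$ with $v>d$. For each block,
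\[
\sum_{\sigma\in\{0,1\}^t}\Lambda^{-1}z^t\prod_{s=1}^t(-1)^{\sigma_s}e\big(\tfrac12\sigma_sb^{L(n-m-s)}\big)=\frac{\gamma_t}\Lambda,
\]
and comparison with (\ref{J}) shows that $Y_2Y_1=J^d$. We have $\dim\HH\leq N^q$ and $1\leq\varpi\leq3^{(\ell+4q)qn}\leq N^q$. Hence $\|Y_1\|\leq N^{d+d/2+q/2}$ and $\|Y_2\|\leq N^{q+d/2}$, and both norms are at most $N^{2d}$.

We now apply Lemma \ref{type} repeatedly. By Lemma \ref{model}, $J^d$ has type $(k_n,2^d)$, so $Y_1Y_2$ has type $(k_n,CN^{4d})$. By (\ref{second factorisation}) so does $\Psi\Phi$, with a larger $C$. By (\ref{PhiPsi}), $\Phi\Psi$ has type $(k_n,CN^{7d})$, and by Lemma \ref{first factorisation} so does $Z^d$. Thus $Z$ has $k_n$ eigenvalues outside the unit circle. Since $|\Lambda|\geq R^n$ and all the estimates are uniform in $z$, the proposition follows.
\end{proof}

\subsection*{Counting resonances}
We list the eigenvalues $\lambda_j(A)$ of a compact operator in order of decreasing modulus, adding zeros if necessary. If $A$ is of trace class then $\det(1-\zeta A)=\prod_j(1-\zeta\lambda_j(A))$ \cite[Chapter 3]{Si}, and Jensen's formula gives
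\begin{equation}\label{Jensen}
\int_0^1\log|\det(1-\rho\,e(y)A)|\,dy=\sum_j\log^+(\rho|\lambda_j(A)|),\qquad\rho>0.
\end{equation}
Put $C_0:=\#\A$, so that $\|M_h(\theta)\|\leq C_0$ for $|\theta|\leq1$, and put $C_1:=\log(RC_0/\alpha)$.

\begin{lemma}\label{one parameter}
There is $\theta_n$ with $|\theta_n|=\frac12$ and $\NN_{\theta_n}(\alpha/R,h)\geq nk_n/C_1$.
\end{lemma}
\begin{proof}
For $|z|=R$ we have
\[
\det\big(1-z\alpha^{-1}M_h(\theta)\big)=\det\big(1-\theta\beta zS(1-zP)^{-1}\big)\det(1-zP).
\]
Average the logarithm of the modulus over $|z|=R$ and $|\theta|=\frac12$. By (\ref{Jensen}) in the variable $\theta$ and Proposition \ref{return}, the first factor contributes at least $k_n\log(\beta R^{n+1}/2)\geq nk_n$. By (\ref{Jensen}) in the variable $z$, the contribution of the second is non-negative. So for some $\theta_n$ the average over $z$ is at least $nk_n$. By (\ref{Jensen}) once more, this average is at most $C_1\NN_{\theta_n}(\alpha/R,h)$.
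\end{proof}

To return to $|\theta|=1$ we use the following result of Vesentini \cite{Ve}.

\begin{prop}\label{Vesentini}
If $\theta\mapsto A(\theta)$ is a holomorphic map from a plane domain to a Banach algebra, then the logarithm of the spectral radius of $A(\theta)$ is subharmonic or identically $-\infty$.
\end{prop}

Put $k:=\lceil h^{-\nu}\rceil$. By (\ref{exponent}) we have $k\leq Ck_n$. So for large $n$, Lemma \ref{one parameter} gives $|\lambda_{2k}(M_h(\theta_n))|\geq\alpha/R$. Consider
\[
V(\theta):=\frac1{2k}\sum_{j=1}^{2k}\log\frac{C_0}{|\lambda_j(M_h(\theta))|}.
\]
The exterior power $\bigwedge^{2k}M_h(\theta)$ is a polynomial in $\theta$ with spectral radius $|\lambda_1\cdots\lambda_{2k}|$. By Proposition \ref{Vesentini}, $V$ is superharmonic on $\C$. It is non-negative on the closed unit disc, and $V(\theta_n)\leq C_1$. The Poisson kernel at $\theta_n$ is at least $\frac13$, so
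\[
\int V\,d\mathrm{Leb}\leq3C_1 .
\]
If $|\theta|=1$ and $\NN_\theta(r,h)<h^{-\nu}$, then $|\lambda_j(M_h(\theta))|<r$ for all $j\geq k$, and so $V(\theta)\geq\frac12\log(1/r)$. Markov's inequality now gives (\ref{measure bound}) with $C=6C_1$.

\section{Proof of the Upper Bounds}

It remains to prove (\ref{dimension bounds}). The points of $K_x$ and $K_\xi$ have the form
\[
\sum_{i\geq1}A_{a_1}\cdots A_{a_{i-1}}x_{a_i}\qquad\text{and}\qquad\sum_{i\geq1}A^T_{a_1}\cdots A^T_{a_{i-1}}\xi_{a_i},
\]
where $(a_i)_{i\geq1}$ is a sequence of letters. To each such expression we associate an array of digits $\varepsilon_{j,y}\in\{0,\frac14,\frac12,\mu\}$, with rows $j\in\Z/d\Z$ and columns $y\geq0$, such that the $j$th coordinate of the point is $\sum_y\varepsilon_{j,y}b^{-y}$.

The array is built one letter at a time. If there are $v$ switches among $a_1,\dots,a_{i-1}$, say that at step $i$ row $j$ has \emph{role} $j+v$ in the case of $K_x$, and role $j-v$ in the case of $K_\xi$. An ordinary letter appends $\rho_{j'}$ digits to the row with role $j'$, and a switch appends one digit to each row. The digits are those of the corresponding coordinate in (\ref{ordinary}) or (\ref{switch}), followed by zeros. Call the $\ell$ digits which an ordinary letter takes from $w$ its \emph{data digits}. The following properties are immediate from the construction.
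\begin{enumerate}
\item[(a)] Each step appends at least one digit to each row. So the first $s$ columns are filled during the first $s$ steps.
\item[(b)] Apart from data digits, each step appends at most two non-zero digits, and at most one of them is $\mu$.
\item[(c)] A step which appends data digits to row $j$ appends $F$ digits to each of the rows $j+1,\dots,j+p$ in the case of $K_x$, and to each of the rows $j-1,\dots,j-p$ in the case of $K_\xi$.
\end{enumerate}
The first $s$ columns confine the point to a cube of side $b^{-s}$.

\begin{lemma}\label{box}
$\dimB K\leq2(d\log3+\log d+1)/\log b$.
\end{lemma}
\begin{proof}
By (a) and (b), the digit $\mu$ occurs at most $s$ times in the first $s$ columns. Giving this digit weight $1/d$ and the others weight $1$, we see that the number of such $d\times s$ arrays is at most $d^s(3+1/d)^{ds}\leq(3^d\,d\,e)^s$. This bounds the number of cubes of side $b^{-s}$ needed to cover either $K_x$ or $K_\xi$.
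\end{proof}

For the Hausdorff dimension we may choose the scale to suit the point. Given an array, call a row \emph{active at} $s$ if it has more than $s/d$ data digits in the first $s$ columns. Call $s$ \emph{crowded} if two distinct rows at cyclic distance at most $p$ are both active at $s$.

\begin{lemma}\label{crowded}
Let $s_0\geq1$ be an integer and put $s_i:=(d\ell)^is_0$. For each array, at most $d$ of the numbers $s_0,\dots,s_{2d}$ are crowded.
\end{lemma}
\begin{proof}
Suppose that $s=s_i$ is crowded. By (c) there are rows $j$ and $j'$, both active at $s$, such that every step which appends data digits to row $j'$ appends $F$ digits to row $j$. By (a), more than $s/(d\ell)$ of the first $s$ steps are of this kind. So after $s$ steps the length of row $j$ exceeds $Fs/(d\ell)$, which is at least $s_{2d}$ by (\ref{F}).

These $s$ steps produce at most $\ell s$ data digits in all. If $i<i'\leq2d$ then $\ell s\leq s_{i'}/d$, so row $j$ is not active at $s_{i'}$. Thus $i$ is the largest index in $\{0,\dots,2d\}$ for which row $j$ is active at $s_i$. Distinct crowded indices therefore give distinct rows.
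\end{proof}

\begin{lemma}\label{uncrowded}
Put $H:=(d/p+3)\log d+3$. Among the arrays for which $s$ is not crowded, there are at most $e^{Hs}$ possibilities for the first $s$ columns.
\end{lemma}
\begin{proof}
At most $d/p$ rows are active at $s$, and they have at most $sd/p$ entries in these columns. The other rows contain at most $s$ data digits between them. By (a) and (b) there are at most $2s$ further non-zero digits. So at most $(d/p+3)s$ entries are non-zero. Giving each non-zero digit weight $1/d$, we bound the number of possibilities by $d^{(d/p+3)s}(1+3/d)^{ds}\leq e^{Hs}$.
\end{proof}

Take a point of $K=K_x\times K_\xi$ and an integer $s_0\geq1$. By Lemma \ref{crowded}, one of the $2d+1$ numbers $s_0,\dots,s_{2d}$ is crowded for neither of its two arrays. By Lemma \ref{uncrowded}, $K$ therefore has a cover which consists, for each $i=0,\dots,2d$, of at most $e^{2Hs_i}$ cubes of side $b^{-s_i}$. If $\delta>2H/\log b$ then
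\[
\sum_{i=0}^{2d}e^{2Hs_i}b^{-\delta s_i}\longrightarrow0\qquad\text{as }s_0\to\infty .
\]
Hence $\dimH K\leq2H/\log b$. Together with Lemma \ref{box} this gives (\ref{dimension bounds}), and Theorem \ref{explicit} is proved.

\section{Consequences and Open Questions}

Theorem \ref{main} rules out more than the particular exponent in (\ref{H bound}).

\begin{corollary}
There is no non-decreasing function $\psi:[0,\infty)\to[0,\infty)$ such that $\NN(r,h)=O(h^{-\psi(\dimH K)})$ for all $r>0$ and all hyperbolic open quantum maps, in all dimensions. The same is true if $\dimH K$ is replaced by the supremum of the Hausdorff dimensions of the invariant measures on $K$.
\end{corollary}
\begin{proof}
Apply Theorem \ref{main} with $\epsilon=1$ and $\nu>\psi(1)$. Every measure on $K$ has Hausdorff dimension at most $\dimH K$.
\end{proof}

The bounds in Theorem \ref{explicit} are explicit, and moderate values of $p$ already contradict (\ref{H bound}).

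\begin{example}
Take $\nu=1$ and $p=8$, so that $d=83$. Then (\ref{dimension bounds}) gives $\dimH K<1.8$, and (\ref{H bound}) would give $\NN_\theta(r,h)=O(h^{-0.9})$. However, for almost every $\theta$ there is $r>0$ such that $\NN_\theta(r,h_n)\geq h_n^{-1}$ for infinitely many $n$.
\end{example}

We have not tried to make $d$ small. The construction needs several coordinates in which to store digits, and it says nothing about $d=2$, the case which corresponds to scattering in $\R^3$. It would be interesting to know the least $d$ for which (\ref{H bound}) fails.

Our lower bound holds along a geometric sequence of values of $h$, because Lemma \ref{Fourier} uses an exact arithmetic relation between $h$ and the digits. We do not know the order of $\NN(r,h)$ for other values of $h$.

Finally, our examples are open quantum maps, and we have not realised them as the monodromy operators of Schr\"odinger operators or of convex obstacles. The estimate for $\dimH K$ relies on the exact alignment of the branches, which need not survive a perturbation. Whether the fractal Weyl bound holds with Hausdorff dimension in those narrower classes remains open.

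\end{document}
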